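\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wk}{\rightharpoonup}

\title[Critical growth of the horizon in Liouville's theorem]{The critical growth of a heterogeneous horizon in Liouville's theorem for spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded continuous functions on $\R^d$ whose value at each point $x$ equals their mean over a single sphere centered at $x$. The radius may depend on $x$ in an arbitrary way, subject to the bound $r(x)\le\vartheta|x|+M$. Hansen proved that in the plane such functions are constant when $\vartheta\le1$. We find the exact range of $\vartheta$ in every dimension $d\ge 2$: all such functions are constant if and only if $\vartheta\le1$ for $d=2$, and if and only if $\vartheta<4$ for $d\ge3$. The proof for $d\geq3$ combines estimates that are uniform over all horizons with a compactness argument, which reduces the question to a problem about nested balls. A Liouville theorem for nonlocal equations with arbitrary position-dependent radial kernels follows.
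\end{abstract}

\maketitle

\section{Introduction and Main results}

In this paper we determine how fast the radius may grow in the one-radius form of Liouville's theorem. Let $d\ge2$, let $B(x,r)$ be the open ball, and let $\sigma_{x,r}$ be the normalized surface measure on $\partial B(x,r)$. We write $\sigma_{x,r}f=\int f\,d\sigma_{x,r}$. A \emph{horizon} is any function $r:\R^d\to(0,\infty)$, not necessarily measurable. A continuous function $f$ is \emph{median} with horizon $r$ if
\begin{equation}\label{median}
\sigma_{x,r(x)}f=f(x)\qquad\text{for all }x\in\R^d .
\end{equation}
It is \emph{supermedian} if $\le$ holds in \eqref{median}, and \emph{submedian} if $\ge$ holds. Our goal is to decide for which $\vartheta$ the growth condition
\begin{equation}\label{growth}
r(x)\le\vartheta|x|+M
\end{equation}
forces every bounded median function to be constant.

The question belongs to the converse theory of the mean value theorem, surveyed in \cite{Ku}. For means over solid balls, Hansen and Nadirashvili proved a converse on bounded domains \cite{HN93} and a Liouville theorem under the condition $r(x)\le|x|+M$ \cite{HN95}. Spheres behave differently: in the unit disc there are bounded continuous median functions that are not harmonic \cite{HN94,Ha08b}. Nevertheless Hansen \cite{Ha01,Ha08a} proved that \emph{a bounded continuous median function on $\R^2$ with $r(x)\le|x|+M$ is constant}. Versions for supermedian functions in dimensions $d\le2$ are in \cite{HNi}. These planar results rest on recurrence, which fails for $d\ge3$. In the opposite direction, a radial example, which we recall from Hansen's work, shows that $r(x)\le4(|x|+1)$ is not enough. To our knowledge the planar range $1<\vartheta<4$ was undecided, and for $d\ge3$ no Liouville theorem was available for spheres and arbitrary horizons, even bounded ones. We close both gaps.

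\begin{thm}[Critical growth]\label{main}
Let $d\ge2$, $\vartheta\ge0$ and $M>0$. The following are equivalent.
\begin{enumerate}
\item Every bounded continuous function on $\R^d$ that is median with a horizon satisfying \eqref{growth} is constant.
\item Either $d=2$ and $\vartheta\le1$, or $d\ge3$ and $\vartheta<4$.
\end{enumerate}
\end{thm}

The positive statement for $d=2$ is Hansen's theorem, which we quote. All other cases are proved below. For $d\ge3$ we obtain more.

\begin{thm}[Separation by a constant]\label{sep}
Let $d\ge3$ and $\vartheta<4$. Let $u$ be submedian and bounded above, and let $v$ be supermedian and bounded below, with possibly different horizons satisfying \eqref{growth}. If $u\le v$, then $\sup u\le\inf v$.
\end{thm}

Our setting resembles the theory of heterogeneous localization of Du, Mengesha and Tian \cite{DMT}, which continues \cite{TD}. There the horizon is $\vartheta$ times the distance to a boundary. A Hardy inequality is proved by averaging over the horizon and absorbing a copy of the left side, and it is then used to control the region where a compactness argument breaks down. After a dilation, \eqref{growth} becomes a localization of the same kind, with the origin as the boundary. No theorem of \cite{DMT} applies to averages over surfaces. In our proof, absorption gives an $L^2$ bound that is uniform over all horizons (Proposition \ref{L2}). This bound and a Hardy-type inequality control the centers at which compactness fails (Proposition \ref{cover}). In the limit there remain two families of spheres that never cross, and the number $4$ comes from their geometry.

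Several ideas are borrowed. The $L^2$ method for unions of spheres goes back to Mitsis \cite{Mi}, and the estimate of tangencies is modeled on the proof of Stein's spherical maximal theorem \cite{St}. Repeated sweeping of measures is used in \cite{HN93}. The logarithmic test function is the one in the strong maximum principle of \cite{BP}. Our planar counterexample adapts the mechanism of \cite{HN94,Ha08b}, in which tiny discs trap a random walk; see also \cite{RT}.

As an application we obtain a Liouville theorem for nonlocal equations with no regularity or ellipticity assumption on the radial profile of the kernel.

\begin{coro}\label{appl}
Let $d\ge3$ and $\vartheta<4$. For each $x$ let $\mu_x$ be a rotation invariant probability measure carried by $\{0<|h|\le\vartheta|x|+M\}$. Then every bounded continuous solution of
\[
\int\big(f(x+h)-f(x)\big)\,\mu_x(dh)=0,\qquad x\in\R^d,
\]
is constant. The statement is false for $\vartheta=4$.
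\end{coro}

Section \ref{prelim} collects notation and elementary facts. Section \ref{est} contains the estimates for arbitrary horizons, and Section \ref{bounded} applies them on bounded regions. Theorem \ref{sep} is proved in Section \ref{whole}. The counterexamples and the proofs of Theorem \ref{main} and Corollary \ref{appl} are in Section \ref{counter}. We end with some remarks.

\section{Some definitions and preliminary estimates}\label{prelim}

Until Section \ref{counter} we assume $d\ge3$. Implicit constants depend only on $d$ unless stated otherwise, and $\mathcal M$ is the Hardy--Littlewood maximal operator.

For $s>0$ let $Y_s$ be the fundamental solution of $1-s^2\Delta$, and set
\[
\cC_s(E)=\inf\Big\{\int U^2+s^2|\nabla U|^2:\ U\ge1\text{ a.e. in a neighborhood of }E\Big\}.
\]
We use the following standard facts \cite{AH}. For analytic $E$, the number $1/\cC_s(E)$ is the infimum of $\iint Y_s(x-y)\,d\mu\,d\mu$ over probability measures with compact support in $E$. A compact set $E$ carries a measure of mass $\cC_s(E)$ with $Y_s*\mu\le1$. Any $\mu\geq 0$ with $Y_s*\mu\le1$ satisfies $\mu(O)\le\cC_s(O)$ for open $O$. The \emph{capacitary potential} of a bounded open set is the Newtonian one; it is superharmonic, lies in $[0,1]$, and equals $1$ on the set.

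\begin{lem}\label{mp}
Let $w$ be upper semicontinuous on a compact set $F$. Suppose that whenever $w(x)>0$ there is a sphere $\partial B(x,r)\subset F$ with $\sigma_{x,r}w\ge w(x)$. Then $w\le0$.
\end{lem}
\begin{proof}
If the maximum is positive, take a maximum point farthest from the origin. Its sphere consists of maximum points, and one of them is farther away.
\end{proof}

A \emph{family} is a finite positive measure $\nu$ with compact support in $\R^d\times(0,\infty)$. We write $\|\nu\|$ for its mass and put $m_\nu=\int\sigma_{x,r}\,d\nu(x,r)$. It has \emph{finite energy} if $\iint|x-x'|^{2-d}d\nu\,d\nu<\infty$. Two spheres \emph{cross} if $|r-r'|<\rho<r+r'$, where $\rho=|x-x'|$. In that case we set
\begin{equation}\label{kernel}
K(\rho;r,r')=c_d\,\frac{(1-\tau^2)^{(d-3)/2}}{r\,r'\rho^{d-2}},\qquad \tau=\frac{r^2+r'^2-\rho^2}{2rr'},
\end{equation}
and otherwise $K=0$. For a suitable $c_d>0$, this is the density of $\sigma_{0,r}*\sigma_{0,r'}$ at distance $\rho$ from the origin. Indeed, the cosine of the angle between two independent uniform directions has density proportional to $(1-\tau^2)^{(d-3)/2}$.

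\begin{lem}\label{kern}
If $\nu,\nu'$ have finite energy, then $K$ is continuous at $\nu\otimes\nu'$-almost every point, $m_\nu,m_{\nu'}\in L^2$, and $\int m_\nu m_{\nu'}=\iint K\,d\nu\,d\nu'$.
\end{lem}
\begin{proof}
The set $\{\rho=0\}$ is null. Off this set $K$ is continuous, except on $\{\rho=|r\pm r'|\}$ when $d=3$. Suppose that one of these two sets has positive measure, and change the sign of $r'$ if necessary. By H\"older's inequality there is a set of triples $(x_j,r_j)$ of positive $\nu^{\otimes3}$-measure for which the system
\[
|x'-x_j|^2=(r'-r_j)^2,\qquad j=1,2,3,
\]
holds on a set of positive $\nu'$-measure. Lines are polar in $\R^3$, so we may take the $x_j$ not collinear. Subtracting the equations confines $(x',r')$ to a two-dimensional plane in $\R^4$. The light cone contains no such plane, so the solutions lie on a conic. Its projection to $\R^3$ is polar, a contradiction.

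The identity now follows by radial mollification and dominated convergence, since $K\le C_{\nu,\nu'}\rho^{2-d}$ and $|x|^{2-d}$ is superharmonic.
\end{proof}

We also need a notion of connectedness for the set where a Sobolev function is positive. Let $0\le\psi\in H^1\cap L^\infty(\R^d)$. We call $\omega\in L^\infty$ \emph{$\psi$-invariant} if $\nabla(\psi\omega)=\omega\nabla\psi$ in the sense of distributions. A set is invariant if its indicator is. Subsets of $\{\psi=0\}$ are invariant. If $\psi$ is smooth and $\{\psi>0\}$ is connected, invariant functions are constant on $\{\psi>0\}$. For a ball $B$ of radius $\rho$ put
\[
e(\psi,B)=\fint_B|1-\psi|^2+\rho^2|\nabla\psi|^2 .
\]

\begin{lem}\label{inv}
\begin{enumerate}
\item If $\omega_k$ is $\psi_k$-invariant, $\psi_k\to\psi$ in $H^1$ and $\omega_k\to\omega$ weakly$^*$, then $\omega$ is $\psi$-invariant.
\item If $0\le\beta\in H^1_{loc}\cap L^\infty$ and $\psi\beta\in H^1$, then $\psi$-invariant functions are $\psi\beta$-invariant.
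\item The invariant sets form a $\sigma$-algebra, which contains the level sets of invariant functions.
\item The density of an invariant set in a ball $B$ is within $Ce(\psi,B)$ of $0$ or of $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate and (2) is the product rule. If $\omega,\omega'$ are invariant, then $\omega\omega'$ is $\psi^2$-invariant. By (2) it is $\psi^2/(\psi+\ep)$-invariant, and by (1) it is $\psi$-invariant. So the invariant functions form a weakly$^*$ closed algebra, which gives (3). For (4), Poincar\'e's inequality for $\psi\one_E$ gives $\fint_B|\one_E-c|^2\lesssim e(\psi,B)$ for some constant $c$.
\end{proof}

\section{Estimates for arbitrary horizons}\label{est}

We start with the estimate on which the rest depends. It uses the boundedness of $(1-\tau^2)^{(d-3)/2}$, so it is not available in the plane. Put $m_\nu^\lambda=\int\sigma_{x,\lambda r}\,d\nu$.

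\begin{prop}\label{L2}
Let $0<\kappa\le1$, and let the family $\nu$ satisfy
\begin{equation}\label{H}
\int_{\{|x-y|\le\gamma t,\ r\le t\}}|x-y|^{2-d}\,d\nu(x,r)\lesssim(\gamma^2+\kappa)t^2\qquad\text{for all }y\in\R^d,\ t,\gamma>0 .
\end{equation}
Then $\|m_\nu\|_2^2\lesssim\|\nu\|$. If moreover $\eta$ is small, $\kappa\le\eta^2$ and $1-\eta\le\lambda\le1$, then
\[
\|m_\nu-m_\nu^\lambda\|_2^2\lesssim\eta^{1/3}\|\nu\| .
\]
\end{prop}
\begin{proof}
Step 1. By \eqref{H}, $\nu$ has finite energy and $\nu\{|x-y|\le t,\ r\le t\}\lesssim t^d$. Carleson's embedding theorem \cite{St}, in dual form, shows that
\[
\bar\nu(y)=\int r^{-d}(1+|y-x|/r)^{-d-1}d\nu\qquad\text{satisfies}\qquad\|\bar\nu\|_2^2\lesssim\|\nu\| .
\]
For $\lambda\in[\frac12,1]$ and $q=\lambda r$ consider
\[
I_\lambda=\iint_{r'\le r}\frac{\one_{\{|\rho-q|<r'\}}}{q\,r'\rho^{d-2}}\,d\nu(x,r)\,d\nu(x',r').
\]
The part with $r'\ge q/4$ is $\lesssim\|\nu\|$ by \eqref{H}. If $r'<q/4$, then $\rho\approx q$ and the integrand is at most $Cr'^{-d}\sigma_{x,q}(B(x',2r'))$. Hence $I_\lambda\lesssim\|\nu\|+\int m^\lambda_\nu\,\bar\nu$. By Lemma \ref{kern},
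\[
\|m_\nu\|_2^2\lesssim I_1\lesssim\|\nu\|+\|\nu\|^{1/2}\|m_\nu\|_2 .
\]
The left side is finite, so the last term can be absorbed. This proves the first claim. The same bound holds for $m_\nu^\lambda$, and therefore $I_\lambda\lesssim\|\nu\|$.

Step 2. Expanding the square and using symmetry,
\[
\|m_\nu-m_\nu^\lambda\|_2^2\le2\sum_{q\in\{r,\lambda r\}}\iint_{r'\le r}|K(\rho;q,r')-K(\rho;q,\lambda r')|\,d\nu\,d\nu .
\]
Let $\gamma=\eta^{1/5}$. If $\rho<\gamma q$, the integrand vanishes unless $r'\approx q$. So these pairs contribute $O((\gamma^2+\kappa)\|\nu\|)$ by \eqref{H}.

If $\rho\ge\gamma q$ and $r''\in[\lambda r',r']$, the crossing condition for the radii $q,r''$ reduces to $|\rho-q|<r''$. Since $r''\partial_{r''}\tau=r''/q-\tau$, the value of $\tau$ changes by $O(\eta)$ on this interval whenever one of the two kernels is nonzero. For $d\ge4$ the function $(1-\tau^2)_+^{(d-3)/2}$ is H\"older continuous of order $1/2$. These pairs then contribute $O(\eta^{1/2}\|\nu\|)$ by Step 1, and we are done. For $d=3$ they contribute $O(\eta\|\nu\|+N)$, where $N$ counts the almost tangent pairs:
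\[
N=\iint_{r'\le r,\ \rho\ge\gamma q}\frac{\one_{\{\lambda r'\le|\rho-q|<r'\}}}{q\,r'\rho}\,d\nu\,d\nu .
\]

Step 3. Let $d=3$. Fix a smooth $b$ with $\one_{[-2,2]}\le b\le\one_{[-3,3]}$, and put
\[
b_r(t)=r^{-1}b\big((t-r)/(\eta r)\big),\qquad\Psi_r(y)=-b_r'(|y|)/|y| .
\]
Direct integration gives, with $\rho''=|x-x''|$,
\begin{equation}\label{psi}
\sigma_{x,q}\Psi_{r'}(\cdot-x'')=\frac{b_{r'}(|\rho''-q|)-b_{r'}(\rho''+q)}{2q\rho''},\qquad\widehat{\Psi_r}(\xi)=4\pi\int b_r(t)\cos(t|\xi|)\,dt .
\end{equation}
Let $\varphi\ge0$ be a Schwartz function of integral one, positive on $\overline B(0,1)$, with spectrum in $B(0,1)$. Put $s_k=(1+\gamma)^k$ and $\varphi_k=(\eta s_k)^{-3}\varphi(\cdot/\eta s_k)$. Let $\nu_k$ be the part of $\nu$ with $s_k<r\le s_{k+1}$, and define
\[
T_k=\int(\Psi_{r'}*\varphi_k)(\cdot-x')\,d\nu_k(x',r'),\qquad T^*=\sup_l\Big|\sum_{k\le l}T_k\Big| .
\]
For $s_l<r\le s_{l+1}$, evaluate $\sigma_{x,q}\sum_{k\le l}T_k$ by \eqref{psi} and integrate in $(x,r)$. The positive terms dominate a multiple of $N$, because moving $x'$ by at most $\eta s_k$ keeps $\big||\rho''-q|-r'\big|\le2\eta r'$. A negative term occurs only if $q\approx r'$ and $\rho''\lesssim\gamma r'$. By \eqref{H} with $y=x''$, the negative terms add up to $O((\gamma^2+\kappa)\|\nu\|)$. Hence, by Step 1,
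\begin{equation}\label{N}
N\lesssim(\gamma^2+\kappa)\|\nu\|+\|\nu\|^{1/2}\|T^*\|_2 .
\end{equation}

By \eqref{psi}, $T_k=4\pi\int_{s_k/2}^{2s_k}\cos(t|D|)H_{k,t}\,dt$, where $H_{k,t}=\int b_{r'}(t)\varphi_k(\cdot-x')\,d\nu_k$. As $\kappa\le\eta^2$, condition \eqref{H} shows that $\nu_k$ gives mass $O((\eta s_k)^3)$ to the centers in any ball of radius $\eta s_k$. Thus $0\le H_{k,t}\lesssim1/s_k$, while $\iint H_{k,t}\,dy\,dt\lesssim\eta\|\nu_k\|$. Plancherel's theorem and the Cauchy--Schwarz inequality give $\|T_k\|_2^2\lesssim\eta\|\nu_k\|$.

Write $T_k=T_k^0+T_k^1$ with $T_k^0=\chi(s_kD)T_k$, where $\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. The multipliers $\chi(s_k\xi)\hat\varphi(\eta s_k\xi)\cos(t|\xi|)$ are uniformly smooth at the scale $1/s_k$, and $\int b_r\lesssim\eta$. So $\sum_k|T_k^0|\lesssim\eta\bar\nu$.

The spectrum of $T_k^1$ lies in $1/s_k\le|\xi|\le1/(\eta s_k)$. Split the indices into $L\approx\gamma^{-1}\log(1/\eta)$ residue classes, so that within a class these annuli are separated by a factor $4$. A partial sum over a class is the full sum $S$ minus a smooth low-pass filter of $S$, so it is bounded by $C\mathcal MS$. By orthogonality within each class,
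\[
\|T^*\|_2\lesssim\big(\eta+(L\eta)^{1/2}\big)\|\nu\|^{1/2}\lesssim\eta^{1/3}\|\nu\|^{1/2}.
\]
With \eqref{N} this completes the proof.
\end{proof}

The first consequence bounds the capacity of the set where a supermedian function is small by the volume of a slightly larger set. The only error term comes from centers with a large horizon.

\begin{lem}\label{capvol}
Let $g\ge0$ be supermedian with horizon $r$. Let $p\in\R^d$, $\rho,\varrho>0$, and $L=\{x\in\overline B(p,2\rho):g(x)<1,\ r(x)>\varrho\}$. If $s/\rho$ is smaller than a dimensional constant, then
\[
\cC_s\big(\{g<\tfrac18\}\cap B(p,\rho)\big)\lesssim\big|\{g<1\}\cap B(p,2\rho+\varrho)\big|+\cC_s(L).
\]
\end{lem}
\begin{proof}
Let $\mu$ be the equilibrium measure of a compact subset of $\{g<\frac18\}\cap B(p,\rho)$, and let $A$ be its mass. Let $O\supset L$ be open, and let $F=(\overline B(p,2\rho)\cap\{g\le\frac12\})\setminus O$. Put
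\[
\tilde g=g+\ep\big((2\rho+\varrho)^2-|x-p|^2\big),
\]
with $\ep>0$ so small that $\int\tilde g\,d\mu\le A/4$. For $x\in F$ we have $r(x)\le\varrho$ and $\sigma_{x,r(x)}\tilde g<\tilde g(x)$. The strict inequality persists near $x$ with the same radius. By compactness we may therefore replace $r$ on $F$ by a Borel function with finitely many values, all at most $\varrho$, for which $\sigma_{x,r(x)}\tilde g\le\tilde g(x)$.

Let $\Phi(t)=\sigma_{0,t}e^{y_1}$ and $q(r)=1/\Phi(r/s)$. Solutions of $s^2\Delta v=v$ satisfy $v(x)=q(r)\sigma_{x,r}v$. Also $1-q(r)\approx\bar r^2/s^2$, where $\bar r=\min(r,s)$. Define
\begin{gather*}
\mu_0=\mu,\qquad\mu_{k+1}=\int_Fq(r(x))\,\sigma_{x,r(x)}\,d\mu_k(x),\\
\mu_\infty=\sum_k\mu_k|_{F^c},\qquad\nu=\sum_k(1-q(r))\,\mu_k|_F ,
\end{gather*}
and regard $\nu$ as a family through $x\mapsto(x,r(x))$. The series converge geometrically. Telescoping gives
\[
\|\mu_\infty\|+\|\nu\|=A,\qquad\int\tilde g\,d\mu_\infty+\int\tilde g\,dm_\nu\le A/4 .
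\]
So $\mu_\infty\{g>\frac12\}\le A/2$ and $m_\nu\{g\ge1\}\le A/4$. Telescoping with $\Phi(|x-p|/s)$ shows that $\mu_\infty$ has mass at most $A\,\Phi(\rho/s)/\Phi(2\rho/s)\le A/8$ outside $\overline B(p,2\rho)$.

The function $\Gamma_r=Y_s-q(r)\,\sigma_{0,r}*Y_s$ vanishes outside $B(0,r)$. Inside, it equals $Y_s(|y|)-Y_s(r)\Phi(|y|/s)/\Phi(r/s)$. It is thus nonnegative, and $\Gamma_r(y)\gtrsim s^{-2}|y|^{2-d}$ for $|y|\le\bar r/2$. A third telescoping gives
\[
1\ge Y_s*\mu=Y_s*\mu_\infty+\sum_k\int_F\Gamma_{r(x)}(\cdot-x)\,d\mu_k(x).
\]
It follows that $\mu_\infty(O)\le\cC_s(O)$ and that
\[
\int_{\{|x-y|\le\bar r/2\}}\bar r^{-2}|x-y|^{2-d}\,d\nu\lesssim1\qquad\text{for all }y .
\]
Integrating this over balls gives $\nu\{|x-y|\le t,\ \bar r\le2t\}\lesssim t^d$. These two bounds, the second summed over dyadic $t$, yield \eqref{H} with $\kappa=1$. Since $\|\nu\|=\|m_\nu\|_1$, Proposition \ref{L2} gives
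\[
A/8\le\cC_s(O)+m_\nu\{g<1\}\le\cC_s(O)+CA^{1/2}\big|\{g<1\}\cap B(p,2\rho+\varrho)\big|^{1/2}.
\]
Absorb $A^{1/2}$ and optimize over $O$ and the compact set.
\end{proof}

The second consequence compares spheres with the shells $\sigma^\eta_{x,r}=\fint_{1-\eta}^1\sigma_{x,\lambda r}\,d\lambda$. Let $h_1,h_2:B(0,3)\to[0,1]$ be continuous and let $\beta>0$. For $|z|<1$ and $R\le1$ define the open set
\[
X(z,R)=\big\{x\in B(z,R):\ \sigma_{x,r}h_i-\sigma^\eta_{x,r}h_i>\beta\ \text{ for some }i\text{ and some }r\in(\tfrac R{100},1)\big\}.
\]
Let $v(z,R)$ be the value at $z$ of its capacitary potential.

\begin{lem}\label{typical}
Let $\eta$ be small, $J\ge\eta^{-2}$ an integer, and $\theta>0$. Let $R_0$ be a Borel function on $B(0,1)$ taking finitely many values, each a power of $2$ not exceeding $2^{-J}$. Then
\[
E=\{z:\ v(z,2^jR_0(z))>\theta\text{ for all }j=1,\dots,J\}\quad\text{satisfies}\quad|E|\lesssim\eta^{1/3}/(\theta\beta^2).
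\]
\end{lem}
\begin{proof}
Write $R_j=2^jR_0(z)$. For $z\in E$ choose a compact subset of $X(z,R_j)$ whose Newtonian equilibrium measure $\mu$ satisfies $\int|x-z|^{2-d}d\mu>\theta$. By compactness we can assign to its points a Borel radius and an index $i$ as in the definition of $X(z,R_j)$. The same choices work for nearby $z$ with the same $R_0$, so they can be made Borel in $z$.

Let $\nu_{z,j}$ be the family obtained from $|x-z|^{2-d}d\mu(x)$. Its mass lies in $(\theta,1]$. Since $\max(|x-y|,|x-z|)\ge|y-z|/2$ and the potential of $\mu$ is at most $1$,
\[
\int|x-y|^{2-d}\,d\nu_{z,j}\lesssim|y-z|^{2-d}.
\]
We check \eqref{H} for $\nu=J^{-1}\sum_j\int_E\nu_{z,j}\,dz$. Only terms with $R_j\le100t$ contribute. Those with $|z-y|\le2R_j$ give at most $CJ^{-1}\sum R^2\lesssim t^2/J$, the sum running over dyadic $R\le100t$. The others vanish unless $|z-y|\le2\gamma t$, and give $O(\gamma^2t^2)$. So \eqref{H} holds with $\kappa=1/J$.

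Split $\nu$ according to the index $i$ and apply Proposition \ref{L2} to each part. This gives $\beta\|\nu\|\lesssim\eta^{1/6}\|\nu\|^{1/2}$. Finally $\|\nu\|\ge\theta|E|$.
\end{proof}

\section{Results on bounded regions}\label{bounded}

\subsection{Essential spheres}
We now pass to limits of the sets where supermedian functions are very small.

\begin{defn}
A sequence of supermedian functions $g_n\ge0$ with horizons $r_n$ is \emph{regular}, with thresholds $t_n\to0$ and \emph{density} $a$, if the indicators of $\{g_n<t_n^2\}$ and of $\{g_n<t_n^{1/2}\}$ both converge weakly$^*$ to $a$. A nonzero family $\nu$ of finite energy is \emph{pure} if $m_\nu=0$ a.e.\ on $\{a<1\}$. The set $\cS$ of \emph{essential spheres} is the closure in $\R^d\times(0,\infty)$ of the union of the supports of the pure families.
\end{defn}

A nonzero restriction of a pure family is pure. So every neighborhood of an essential sphere carries a pure family. Our first lemma says that centers of inessential spheres can be cut away with bounded energy.

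\begin{lem}\label{transp}
Let $\cK\subset\R^d\times(0,\infty)$ be compact and disjoint from $\cS$, and let $\ep>0$. Along a subsequence there are functions $U_n\ge0$ with $U_n\wk U$ in $H^1$ and $\|U\|_{H^1}\le\ep$, such that $U_n\ge1$ a.e.\ in a neighborhood of
\[
L_n=\{x:\ g_n(x)<t_n,\ (x,r_n(x))\in\cK\}.
\]
\end{lem}
\begin{proof}
Constants here may depend on $\cK$. Fix a Borel representative of $a$, and let $h_n$ be the indicator of $\{g_n<t_n^{1/2}\}$. For $t>0$ consider the analytic sets
\begin{align*}
P_t&=\{x:\ \sigma_{x,r}a>1-t\text{ for some }(x,r)\in\cK\},\\
Z_n&=\{x:\ \sigma_{x,r}(h_n-a)>t/2\text{ for some }(x,r)\in\cK\}.
\end{align*}
On $L_n$ we have $\sigma_{x,r_n(x)}h_n\ge1-t_n^{1/2}$, so $L_n\subset P_t\cup Z_n$ for large $n$. By measurable selection, a measure on $P_t$ or $Z_n$ lifts to a family on $\cK$ that satisfies the defining inequality. If families on $\cK$ have bounded energy and converge weakly, then the functions $m_\nu$ converge weakly in $L^2$, by Lemma \ref{kern}.

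We have $\cC_1(P_t)\to0$ as $t\to0$. Otherwise there are probability families of bounded energy with $\int a\,m_{\nu_t}\ge1-t$, and a weak limit is a pure family on $\cK$. Fix $t$ such that $\cC_1(P_t)<\ep^2$.

Next fix $\gamma\in(0,1)$, and suppose that $\cC_\gamma(Z_n)>\Lambda\gamma^2$ for infinitely many $n$. Then there are probability families $\nu_n\to\nu$ of bounded energy with
\[
\int(h_n-a)\,m_{\nu_n}\ge t/2,\qquad\iint_{\rho\le\gamma}\rho^{2-d}d\nu_n\,d\nu_n\le C/\Lambda .
\]
Away from $\rho=0$ the kernel $K$ is bounded and $\nu\otimes\nu$-a.e.\ continuous. Hence
\[
\limsup\|m_{\nu_n}-m_\nu\|_2^2=\limsup\|m_{\nu_n}\|_2^2-\|m_\nu\|_2^2\le C/\Lambda .
\]
Since $\int(h_n-a)m_\nu\to0$, we get $\Lambda\le C/t^2$, with $C$ independent of $\gamma$. Letting $\gamma=\gamma_n\to0$ slowly, we find admissible functions for $Z_n$ that are bounded in $H^1$ and tend to $0$ in $L^2$. Add to them an admissible function for $P_t$.
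\end{proof}

\subsection{A covering property}
Let $\cK$ be a bounded and relatively closed subset of $\R^d\times(0,\infty)$. A \emph{localization with range $\cK$} is a sequence $\psi_n\wk\psi$ in $H^1$, with $0\le\psi_n\le1$, together with open sets $X_n$ containing the complement of a fixed compact set, such that $\psi_n=0$ a.e.\ on $X_n$ and
\[
x\notin X_n,\quad g_n(x)<t_n\qquad\Longrightarrow\qquad(x,r_n(x))\in\cK .
\]

\begin{prop}\label{cover}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Given a regular sequence and a localization, let $\Omega$ be the union of the balls $B(x,r)$ with $(x,r)\in\cS\cap\cK$. Then there is a $\psi$-invariant set $E$ on which $a=0$ a.e., and which contains almost every point of $\{\psi>0,\ a<c_0\}\setminus\Omega$.
\end{prop}
\begin{proof}
Let $E$ be the essentially largest invariant set on which $a=0$. Suppose that $P=\{\psi>0,a<c_0\}\setminus(\Omega\cup E)$ has positive measure. Replace $\psi_n$ by $\min(\psi_n/\lambda,1)$ with $\lambda$ small, and shrink $P$, so that $\psi=1$ on $P$. By Lemma \ref{inv}(2), functions invariant for the new $\psi$ are invariant for the old one. Shrinking $P$ again, we find $\rho_0\le1$ such that for $p\in P$ and $\rho\le\rho_0$,
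\[
\fint_{B(p,\rho)}a\le2c_0,\qquad e(\psi,B(p,\rho))\le c_0,\qquad\fint_{B(p,\rho)}\one_\Omega<3^{-d}.
\]
By the last inequality, for $p\in P$ and $3s\le\rho_0$ the compact set
\[
\cK(p,s)=\{(x,r)\in\cK:\ r\ge s,\ |x-p|\le r+s\}
\]
is disjoint from $\cS$. Indeed, such a ball contains a ball of radius $s$ inside $B(p,3s)$. Fix a density point $p\in P$ and a small $\rho$. We pass to subsequences freely.

Step 1. Apply Lemma \ref{capvol} to $g_n/t_n$ with $\varrho=\rho$. Let $U_n$ come from Lemma \ref{transp} for $\cK(p,\rho)$, with $\ep^2=c_0\rho^d$. Then $1-\psi_n+U_n$, cut off to $B(p,3\rho)$, is admissible for $L$. So for $s\ll\rho$ and large $n$,
\[
\cC_s\big(\{g_n<t_n/8\}\cap B(p,\rho)\big)\lesssim c_0\rho^d .
\]
Fix such an $s$ and corresponding admissible functions. By Fubini's theorem and Fatou's lemma there is $p'\in P\cap B(p,\rho/2)$ such that, along a subsequence, their energy in $B(p',4s)$ is $O(c_0s^d)$. Cutting off, we obtain $w_n\ge0$ supported in $B(p',4s)$, with $w_n\wk w$ in $H^1$ and
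\[
w_n\ge1\text{ near }\{g_n<t_n/8\}\cap B(p',3s),\qquad\int w_n^2+s^2|\nabla w_n|^2\lesssim c_0s^d .
\]
Let $U_n'\wk U'$ come from Lemma \ref{transp} for $\cK(p',s)$, with $\ep^2=c_0s^d$. Put
\[
\phi_n=(\psi_n-w_n-U_n')_+\ \wk\ \phi=(\psi-w-U')_+ ,\qquad B=B(p',s).
\]
Then $\phi_n=0$ a.e.\ on an open set $O_n\supset X_n$ that contains every $x$ for which $g_n(x)<t_n/8$ and $\overline B(x,r_n(x))$ meets $\overline B$.

Step 2. Let $H_n$ be the space of $H^1$ functions that vanish a.e.\ on $O_n$. Let $u_n\in H_n$ solve $\int\nabla u_n\cdot\nabla v=\int_Bv$ for all $v\in H_n$. Then $u_n\ge0$. Testing with $\min(\zeta,u_n/\ep)$ for smooth $\zeta\ge0$ gives $-\Delta u_n\le\one_B$. Hence $u_n\le C_s$, and $u_n$ has an upper semicontinuous representative that vanishes on $O_n$ and is subharmonic off $\overline B$.

If $t_nu_n(x)/(8C_s)>g_n(x)$, then $x\notin O_n$ and $g_n(x)<t_n/8$, so $\overline B(x,r_n(x))$ misses $\overline B$. Lemma \ref{mp}, on a large ball, therefore gives $t_nu_n\le8C_sg_n$. In particular $u_n\le8C_st_n$ on $\{g_n<t_n^2\}$. The functions $u_n$ are bounded in $H^1$ and converge in $L^2$ to some $u$, and we conclude that $a=0$ a.e.\ on $E_\rho=\{u>0\}$.

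Testing with $\phi_n^2/(u_n+\ep)$ gives the Hardy-type inequality
\[
\frac12\int\phi_n^2\,|\nabla\log(u_n+\ep)|^2+\int_B\frac{\phi_n^2}{u_n+\ep}\le2\int|\nabla\phi_n|^2 .
\]
By lower semicontinuity, the left side with $u,\phi$ in place of $u_n,\phi_n$ is bounded uniformly in $\ep$. So $E_\rho$ contains almost all of $B\cap\{\phi>0\}$. Moreover $\omega_\ep=\log(1+u/\ep)/\log(1/\ep)$ tends boundedly to $\one_{E_\rho}$, and $\phi\nabla\omega_\ep\to0$ in $L^2$. Thus $E_\rho$ is $\phi$-invariant.

Step 3. We have $e(\phi,B(p',t))\lesssim c_0$ for $s\le t\le\rho_0$. Choose $c_0$ small. Then $E_\rho$ has density above $1/2$ in $B(p',s)$. By Lemma \ref{inv}(4) and continuity in $t$, the same holds in all these balls.

Now let $\rho\to0$. Then $\phi\to\psi$ in $H^1$, because $\|w\|_{H^1}^2\lesssim s^{d-2}$. A weak$^*$ limit $\omega$ of $\one_{E_\rho}$ is $\psi$-invariant and satisfies $a\omega=0$. So $\{\omega>0\}\subset E$ up to a null set. But $\fint_{B(p,t)}\omega\ge1/2$ for all $t\le\rho_0$, whereas $p$ is a density point of $P\subset E^c$. This is a contradiction.
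\end{proof}

\subsection{Two sequences}
From now on $g_{1,n}$ and $g_{2,n}$ are regular sequences with the same thresholds and with $\max(g_{1,n},g_{2,n})\ge1$. We call the index $i$ the \emph{color}, and write $a_i$, $\cS_i$. Since $a_1+a_2\le1$, pure families of different colors satisfy $\int m_\nu m_{\nu'}=0$. Crossing is an open condition on which $K>0$, so Lemma \ref{kern} gives
\begin{equation}\label{nocross}
\text{a sphere of $\cS_1$ never crosses a sphere of $\cS_2$.}
\end{equation}
Let $\mathcal B(\cK)$ denote the set of closed balls with parameters in $(\cS_1\cup\cS_2)\cap\cK$.

\begin{prop}\label{core}
Let $\psi_n\wk\psi$ be a localization with range $\cK$ for both colors. Let $W\subset\{\psi>0\}$ be a measurable set on which every invariant function is a.e.\ constant. Assume that neither $a_1$ nor $a_2$ vanishes a.e.\ on $W$, and that no ball of $\mathcal B(\cK)$ contains almost all of $W$. Then every ball of $\mathcal B(\cK)$ meets $W$ in a null set, and $a_1,a_2\ge c_0$ a.e.\ on $W$.
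\end{prop}
\begin{proof}
By compactness, every ball of $\mathcal B(\cK)$ lies in a maximal one, $D=\overline B(x^*,r^*)$, say of color $1$. Let $\zeta_\gamma$ be a standard cutoff that vanishes on $B(x^*,\gamma)$ and equals $1$ outside $B(x^*,2\gamma)$. Apply Proposition \ref{cover} to color $2$, with the localization $\psi_n\zeta_\gamma$ and the range $\cK\cap\{|x-x^*|\ge\gamma\}$. This gives sets $\Omega_\gamma$ and $E_\gamma$.

Spheres $(x,r)\in\cS_1$ close to $(x^*,r^*)$ do not meet $\Omega_\gamma$. Otherwise, by \eqref{nocross}, one of the balls $B(x',r')$ forming $\Omega_\gamma$ contains $B(x,r)$. Then $r'\ge r+|x-x'|>r^*$, and by \eqref{nocross} again its closure contains $D$. This contradicts maximality.

Let $\nu_k$ be pure probability families of color $1$ whose supports shrink to $(x^*,r^*)$. On $\{m_{\nu_k}>0\}$ we have $a_2=0$. So the $H^1$ function $w=\psi\zeta_\gamma\one_{E_\gamma^c}$ satisfies $\int w\,m_{\nu_k}=0$ for large $k$. The spherical means of the traces of an $H^1$ function are continuous in $(x,r)$. Hence $w$ has zero trace on $\partial D$, which implies that $D\setminus E_\gamma$ is $\psi\zeta_\gamma$-invariant.

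As $\gamma\to0$ we have $\psi\zeta_\gamma\to\psi$ in $H^1$. So weak$^*$ limits $\omega$ of $\one_{E_\gamma}$ and $\omega'$ of $\one_{D\setminus E_\gamma}$ are $\psi$-invariant, and hence constant on $W$. The first vanishes where $a_2>0$, and the second vanishes off $D$. So both vanish on $W$. Since $\omega+\omega'\ge1$ on $D$, we get $|D\cap W|=0$.

The last claim follows from Proposition \ref{cover}, since for either color both $\Omega$ and $E$ meet $W$ in a null set.
\end{proof}

The conclusion $a_1,a_2\ge c_0$ says that the two colors are finely mixed. We now show that this is impossible, by looking at the scale where the mixing stops.

\begin{thm}\label{local}
Let $W$ be a bounded connected open set on which neither $a_1$ nor $a_2$ vanishes a.e. Let $\cK\subset\overline W\times(0,\infty)$ be bounded and relatively closed, and suppose that it contains $(x,r_{i,n}(x))$ for all $x\in\overline W$, all $i$ and all large $n$. Then some ball of $\mathcal B(\cK)$ contains $W$.
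\end{thm}
\begin{proof}
Suppose not. Apply Proposition \ref{core} with a fixed smooth $\psi$ such that $\{\psi>0\}=W$. It shows that $\mathcal B(\cK)$ is empty and that $a_1,a_2\ge c_0$ a.e.\ on $W$. After a translation and a dilation, $W\supset B(0,3)$. Put $c_1=c_0/3$. We choose small constants $\theta$ and then $\eta$, depending only on $d$, and an integer $J\ge\eta^{-2}$.

Step 1. Call a pair $(x,r)$ with $|x|<2$ and $r<1$ \emph{mixed} if $\sigma^\eta_{x,r}\{g_{i,n}<t_n^2\}>c_1$ for both $i$. For $|z|<1$ let
\[
\ell_n(z)=\sup\{r:\ (x,r)\text{ is not mixed for some }x\text{ with }|x-z|<100r\}.
\]
This function is lower semicontinuous. For fixed large $n$ it is bounded below, because the closed sets $\{g_{i,n}\le t_n^2\}$ are disjoint. It tends to $0$ uniformly, because $a_i\ge c_0>c_1$. Let $R_0(z)$ be the power of $2$ in $(256\ell_n(z),512\ell_n(z)]$.

We use Lemma \ref{typical} with $h_i=(1-g_{i,n})_+$ and $\beta=c_1/2$. For a mixed pair, $\sigma^\eta_{x,r}h_i\le1-c_1$. On the other hand, $\sigma_{x,r_{i,n}(x)}h_i\ge1-g_{i,n}(x)$. So for $R=2^jR_0(z)$ with $1\le j\le J$ and large $n$,
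\begin{equation}\label{gap}
x\in B(z,R)\setminus X(z,R),\quad g_{i,n}(x)<t_n\quad\Longrightarrow\quad r_{i,n}(x)\le\tfrac R{100}\ \text{ or }\ r_{i,n}(x)\ge1 .
\end{equation}
Let $U_n$ be the sum over both colors of the functions from Lemma \ref{transp} for $\cK\cap\{r\ge1\}$, with $\ep$ small. Let $G_n=B(0,3)\cap\bigcup_i\{t_n^2\le g_{i,n}<t_n^{1/2}\}$. Regularity gives $|G_n|\to0$.

By Lemma \ref{typical} with $\eta$ small, and by the weak type inequality for $\mathcal M$, there are $z_n\in B(0,1)$ and $R_n=2^{j_n}R_0(z_n)\to0$, with $1\le j_n\le J$, such that
\begin{gather*}
v(z_n,R_n)\le\theta,\qquad\mathcal M\one_{G_n}(z_n)\to0,\\
\mathcal M(U_n^2\one_{B(0,3)})(z_n)\le\theta,\qquad\sup_n\mathcal M(|\nabla U_n|^2)(z_n)<\infty .
\end{gather*}

Step 2. Rescale by $x\mapsto(x-z_n)/R_n$. By the bound on $G_n$, a subsequence of the rescaled functions is regular, with densities $\tilde a_i$. The rescaled $U_n$ converge in $H^1(B(0,1))$ to a constant not exceeding $\theta^{1/2}$.

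Let $V_n$ be the capacitary potential of the rescaled set $X(z_n,R_n)$. It is superharmonic and $V_n(0)\le\theta$, so its means over balls centered at $0$ are at most $\theta$. For $\zeta\in C_c^\infty$ with $\zeta\ge0$ we have $\int\zeta|\nabla V_n|^2\le\int(V_n^2/2-V_n)\Delta\zeta$. Hence $\int_{B(0,\rho)}|\nabla V_n|^2\lesssim\theta\rho^{d-2}$.

Take a cutoff $\chi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac34)$. By \eqref{gap}, a subsequence of $\psi_n=\chi(1-V_n-U_n)_+$ is a localization with range $\overline B(0,1)\times(0,\frac1{100}]$. Its limit $\psi$ satisfies
\[
e(\psi,B(0,\rho))\lesssim\theta\qquad\text{for all }\rho\le1/2 .
\]

By Lemma \ref{inv}(4), an invariant set either has density $O(\theta)$ in all these balls or has density $1-O(\theta)$ in all of them. Sets of the first kind are stable under countable unions, and $\{\psi=0\}$ is one of them. Let $N$ be the essentially largest one. Then invariant functions are a.e.\ constant on $W^*=N^c$. The trace inequality, applied to $\psi\one_N$ and to $1-\psi$, shows that
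\begin{equation}\label{share}
\sigma^\eta_{x,r}(N)\le C\theta^{1/2}\le c_1/2\qquad\text{if }|x|\le100r\text{ and }B(x,r)\subset B(0,\tfrac12).
\end{equation}
Here $C$ does not depend on $\eta$, so this fixes the choice of $\theta$.

Step 3. The pair $(z_n,R_n/4)$ is mixed, so $\sigma^\eta_{0,1/4}\tilde a_i\ge c_1$. By \eqref{share}, neither $\tilde a_i$ vanishes a.e.\ on $W^*$. No ball of radius at most $1/100$ contains almost all of $W^*$. Proposition \ref{core} gives $\tilde a_1,\tilde a_2\ge c_0$ a.e.\ on $W^*$.

On the other hand, the definition of $\ell_n(z_n)$ provides pairs that are not mixed and whose rescaled radii lie in $[2^{-J-10},2^{-9}]$. They accumulate at a pair $(x,r)$ as in \eqref{share}, with $\sigma^\eta_{x,r}\tilde a_i\le c_1$ for some $i$. But \eqref{share} gives $\sigma^\eta_{x,r}\tilde a_i\ge c_0/2>c_1$, a contradiction.
\end{proof}

\section{The Liouville theorem in the whole space}\label{whole}

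This section is devoted to the proof of Theorem \ref{sep}. Suppose that $\sup u>\inf v$. Multiplying $v-\inf v$ and $\sup u-u$ by a constant, we obtain supermedian functions $g_1,g_2\ge0$ with $\inf g_i=0$ and $\max(g_1,g_2)\ge1$. Put $g_{i,n}(x)=g_i(nx)$. The horizons of these functions are at most $\vartheta|x|+M/n$.

Along a subsequence, the indicators of $\{g_{i,n}<1/k\}$ converge weakly$^*$ for every $k$, and the limits decrease to some $a_i$ as $k\to\infty$. If $t_n\to0$ slowly enough, both sequences are regular with densities $a_i$, and
\begin{equation}\label{slow}
\min_{\overline B(0,1/4)}g_{i,n}=o(t_n^2).
\end{equation}
Increase $\vartheta$ slightly, keeping $\vartheta<4$. Then the horizons are at most $\vartheta|x|$ on compact subsets of $\R^d\setminus\{0\}$, for large $n$. Let $K_i$ be the support of $a_i$. An \emph{$i$-ball} is a closed ball $\overline B(x,r)$ with $(x,r)\in\cS_i$ and $r\le\vartheta|x|$. The boundary of an $i$-ball lies in $K_i$. By \eqref{nocross}, two balls of different colors whose interiors meet are nested.

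\subsection{Geometry of the limit}

\begin{lem}\label{geom}
The sets $K_1$ and $K_2$ have positive measure. Let $\Gamma\subset\R^d\setminus\{0\}$ be compact and connected.
\begin{enumerate}
\item If $\Gamma$ meets $K_i$ and $q\in\Gamma\setminus K_i$, then some $i$-ball centered on $\Gamma$ contains $q$.
\item If $\Gamma$ meets $K_i$ and the boundary of a ball $D$ of the other color, then some $i$-ball centered on $\Gamma$ contains $D$.
\item If $\Gamma$ has more than one point and meets both $K_1$ and $K_2$, then some ball of one of the two colors, centered on $\Gamma$, contains $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $a_i=0$ a.e. Apply Lemma \ref{capvol} to $g_{i,n}/t_n^2$ with $p=0$, $\rho=6$ and $\varrho=100$, so that $L$ is empty. The capacity of $\{g_{i,n}<t_n^2/8\}\cap\{\frac12<|x|<6\}$ then tends to $0$. So its capacitary potential $V_n$ tends to $0$ uniformly on $\overline B(0,\frac14)$. The function $1-V_n-8g_{i,n}/t_n^2$ is nonpositive for $\frac12<|x|<6$. By Lemma \ref{mp} on $\overline B(0,\frac{11}2)$, it is nonpositive near the origin too. This contradicts \eqref{slow}.

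Let $W_\ep$ be the $\ep$-neighborhood of $\Gamma$, and suppose that $\Gamma$ meets $K_i$. Apply Proposition \ref{cover} with a smooth $\psi$ positive exactly on $W_\ep$. The set $E$ is null in $W_\ep$. So almost every $p\in W_\ep$ with $a_i(p)=0$ lies in the interior of an $i$-ball centered in $\overline{W_\ep}$.

For (1), take $p$ near $q$. The boundary of that ball lies in $K_i$, so the ball contains a fixed neighborhood of $q$. For (2), take a pure family of the other color concentrated near $D$. Choose $p\in W_\ep$ on one of its spheres, with $a_i(p)=0$ and with the covering property. By \eqref{nocross}, the $i$-ball around $p$ encloses that sphere. For (3), apply Theorem \ref{local} to $W_\ep$. In each case let $\ep\to0$. The radii stay bounded above and below, and $\cS_i$ is closed.
\end{proof}

\begin{lem}\label{order}
Let $D_1\subset D_2$ be balls of colors $1$ and $2$, with $0\in\operatorname{int}D_1$. Let $\gamma_1$ be a path in $D_2\setminus\{0\}$ starting on $\partial D_1$, and let $\gamma_2$ be a path in $\R^d\setminus\operatorname{int}D_1$ starting on $\partial D_2$. Suppose that both contain a nondegenerate segment $\Sigma$. Then $\gamma_1$ contains the center of a $1$-ball containing $D_2$, or $\gamma_2$ contains the center of a $2$-ball containing $D_1$.
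\end{lem}
\begin{proof}
Suppose not. Let $\mathcal G$ consist of the $i$-balls centered on $\gamma_i$ that meet $\Sigma$, for $i=1,2$. If $\mathcal G$ were empty, Lemma \ref{geom}(1) would give $\Sigma\subset K_1\cap K_2$, and Lemma \ref{geom}(3) would produce a member of $\mathcal G$.

A member $D$ of color $1$ lies in $D_2$. A member of color $2$ does not meet the interior of $D_1$. In both cases the path of the other color starts outside $\operatorname{int}D$ and reaches $D$. Apply Lemma \ref{geom}(2) to the part of this path up to its first point in $D$. We get a member of $\mathcal G$ that contains $D$ and is centered outside $\operatorname{int}D$, so its radius is at least twice that of $D$. But the radii in $\mathcal G$ are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{sep}}
Step 1. Apply Lemma \ref{geom}(3) to a large sphere about the origin, joined by segments to $K_1$ and $K_2$, and then apply Lemma \ref{geom}(2). It follows that every bounded set lies in a ball of each color.

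Fix a $1$-ball $D_1$ with $0\in\operatorname{int}D_1$, and let $I$ be the intersection of all $2$-balls containing $D_1$. Choose a $1$-ball $D'$ that contains one of these $2$-balls. Each of them is nested with $D'$, so only those inside $D'$ matter, and these form a compact family. Thus $I$ is compact and convex, and every point of $\partial I$ lies on the boundary of a $2$-ball containing $I$.

Let $C_1$ be the set of centers of $1$-balls containing $I$, and let $C_2$ be the set of centers of $2$-balls containing $D_1$. Both sets are closed. Let $O$ be the unbounded component of $\R^d\setminus(C_2\cap I)$. By Lemma \ref{geom}(2), every path in $I\setminus\{0\}$ from $\partial I$ to $\partial D_1$ meets $C_2$. So the compact set $F=\R^d\setminus O$ contains $D_1$.

The set $H=\operatorname{int}(F\cup-F)$ is a bounded symmetric neighborhood of $0$. By Borsuk's theorem \cite{De}, the odd function $\dist(x,\partial O)-\dist(-x,\partial O)$ vanishes at some $y\in\partial H$. As $\partial H\subset\partial O\cup-\partial O$, we have
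\[
y,\,-y\in\partial O\subset C_2\cap I .
\]

We claim that the radial segment from $\partial D_1$ to $y$ meets $C_1$. If not, extend it to a path $\gamma_1$ that avoids $C_1\cup\{0\}$ and ends at a point $q\in O$. By Lemma \ref{geom}(2), $\gamma_1$ does not meet $\partial I$, so it lies in $\operatorname{int}I$. Join $\partial I$ to $q$ by a path $\gamma_2$ in $O\cap I$. This path avoids $C_2$ and $D_1$. Adding a short segment at $q$ to both paths, we contradict Lemma \ref{order}. The same claim holds for $-y$.

Step 2. Identify the line $\R y$ with $\R$, taking $|y|$ as the unit of length. Consider a ball of either color, centered at $\pm t$, with radius $r>t$. Call $r-t$ its \emph{near end} and $r+t$ its \emph{far end}. Since $\vartheta<4$,
\begin{equation}\label{ends}
\text{near}<3t,\qquad\text{far}=\text{near}+2t>\tfrac53\,\text{near}.
\end{equation}
By Step 1 there are $2$-balls $Y^\pm$ centered at $\pm1$, and $1$-balls $X^\pm$ centered in $\pm(0,1]$. All four contain $I\supset[-1,1]$. Let $\alpha^\pm$ and $\beta^\pm$ be the near ends of $X^\mp$ and $Y^\mp$, and let $\varphi^\pm$ be the far end of $X^\pm$. Thus $X^+$ cuts the line in $[-\alpha^-,\varphi^+]$, and $Y^-$ cuts it in $[-\beta^+-2,\beta^+]$.

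All four near ends lie in $[1,3)$, so $X^\pm$ cannot contain $Y^\mp$. Hence $X^\pm\subset Y^\mp$, and
\begin{equation}\label{chain}
\tfrac53\alpha^\mp<\varphi^\pm\le\beta^\pm<3 .
\end{equation}

Apply Lemma \ref{geom}(2) to the segment of the positive axis between $\partial I$ and $\alpha^+\in K_1$. We get a $1$-ball containing $I$ and centered in $[1,\alpha^+]$. Its far end is at least $3>\beta^+$, so it is not inside $Y^-$. It therefore contains $Y^-$, and \eqref{ends} and \eqref{chain} give
\[
3\alpha^+>\beta^++2>\tfrac53\alpha^-+2 .
\]
The same holds with the signs exchanged. Consequently $\alpha^\pm>3/2$, and
\[
5/2<\varphi^\pm\le\beta^\pm<3 .
\]

Step 3. Let $p^\pm$ be the least $t\in[\varphi^\pm,\beta^\pm]$ such that $\pm t$ is the center of a $1$-ball containing $Y^\mp$. Let $q^\pm$ be the greatest $t$ in the same interval such that $\pm t$ is the center of a $2$-ball containing $X^\pm$. These numbers exist by Lemma \ref{geom}(2), and Lemma \ref{order} gives $p^\pm\le q^\pm$. Hence $p^-\le q^+$ or $p^+\le q^-$. By symmetry we assume $p^-\le q^+$.

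Let $V\supset Y^+$ be a $1$-ball centered at $-p^-$. Let $Z\supset X^+$ be a $2$-ball centered at $q^+$, and let $\zeta<9$ be its near end. The far end of $V$ is at least $\beta^-+2+2p^->9$, so $Z$ does not contain $V$. Thus $Z\subset V$, and \eqref{ends} gives $3p^->\zeta+2q^+$. In particular $\zeta<p^-$.

The far end of $Z$ exceeds $5>\alpha^+$, so $Z\supset X^-$ and $\zeta\ge\varphi^-$. By Lemma \ref{geom}(2), some $1$-ball centered in $[-\zeta,-\varphi^-]$ contains $Z$. Now \eqref{ends} gives $3\zeta>\zeta+2q^+$, that is, $\zeta>q^+\ge p^-$. This contradiction proves Theorem \ref{sep}. \qed

\section{Counterexamples and application}\label{counter}

By dilation, it suffices to give each counterexample for one value of $M$. We first recall the radial example, which works for all $d\ge2$.

Let $a_0=1$, $b_k=3a_k$ and $a_{k+1}=b_k+1$. Let $f$ be continuous and radial, equal to $0$ on $\{|x|\le b_0\}$, alternately $0$ and $1$ on the shells $\{a_k\le|x|\le b_k\}$, and harmonic between them. Where $f$ is locally harmonic, small radii work. At $|x|=a_k$ take $r=2a_k$; this sphere lies in the $k$th shell. At $|x|=b_k$ take $r=a_{k+2}+b_k=4|x|+4$; this sphere lies in the shell with index $k+2$. So $f$ is median with $r(x)\le4|x|+4$.

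\begin{prop}\label{plane}
For every $\vartheta>1$ there is a nonconstant continuous median function $f:\R^2\to[0,1]$ with $r(x)\le\vartheta|x|+1$.
\end{prop}
\begin{proof}
Step 1. Identify $\R^2$ with $\mathbb C$ and put $R_k=\vartheta^{k/2}$. Let $\omega_0,\omega_1,\dots$ be independent and uniform on the unit circle. The mean of $\log|1+\vartheta\omega_j|$ is $\log\vartheta>0$. By the law of large numbers there is $L\ge1$ such that, with probability at least $0.9$,
\begin{equation}\label{lln}
\frac L2\prod_{j\le k}|1+\vartheta\omega_j|\ge R_k+1\qquad\text{for all }k\ge0 .
\end{equation}

We choose numbers $\eta_0\gg\eta_1\gg\cdots$ successively, and put $w_k=\eta_k^{1/2}$ and $N_k=\lceil\log^2\eta_k\rceil$. We always require $\vartheta\eta_0\le1$, $w_k\le2^{-k-3}$ and $\eta_{k+1}^{1/4}\le\min(w_k,1/N_{k+1})$.

The \emph{centers} of generation $0$ are $L$ and $-L$, with colors $1$ and $2$. A center $x$ of generation $k$ carries the \emph{disc} $\overline B(x,\eta_k)$ and the \emph{circle} $\partial B(x,\vartheta|x|)$, of the same generation and color. A point on a circle of generation $k$ is \emph{$\lambda$-clear} if, for each $j\le k$, it has distance at least $\lambda w_j$ from all other circles of generation $j$ and at least $\lambda\eta_j^{1/4}$ from all centers of generation $j$. On each circle of generation $k$ mark $N_{k+1}$ equally spaced points. The marked points that are $2$-clear and have modulus at least $R_k$ are the centers of generation $k+1$. They inherit the color of their circle.

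Distinct centers of generations $j\le k$ are at least $\eta_j^{1/4}$ apart. The discs are thus disjoint and locally finite, and all circles have radius at least $1$.

Step 2. Consider the following process. Outside the discs, run Brownian motion until it hits a disc, which happens almost surely. From a point $z$ of the disc with center $x$, jump to a uniform point of $\partial B(z,\vartheta|x|)$. Let $f(z)$ be the probability that, starting from $z$, all but finitely many of the discs visited have color $1$. Then $f$ is harmonic off the discs, and $f(z)=\sigma_{z,\vartheta|x|}f$ on the disc with center $x$.

The restriction of $f$ to a disc is continuous. Indeed, split this mean into the part off the discs and the parts in finitely many discs $\Delta'$. The first part is continuous by dominated convergence. Each of the others has the form
\[
z\mapsto\iint\one_{\Delta'}(z+\rho\omega)\,f(z+\rho\omega+\rho'\omega')\,d\omega\,d\omega' .
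\]
This is continuous if $f$ is replaced by a continuous function. The general case follows by bounded approximation in $L^1_{loc}$, because $\sigma_{0,\rho}*\sigma_{0,\rho'}$ has an integrable density. Boundary points of discs are regular for the Dirichlet problem, so $f$ is continuous on $\R^2$. It is median with the required bound on $r$.

Step 3. It remains to show that $f$ is not constant. Suppose that the process is in a disc of generation $k$, with center $x$ and circle $\Gamma$ of radius $\rho$. It lands within $\eta_k$ of a point $y$ that is uniform on $\Gamma$, and $|y|=|x|\,|1+\vartheta\omega_k|$.

Let $j\le k$. The circles and centers of generation $j$, together with their $4$-neighborhoods, lie in a disc $B(0,L_j)$, where $L_j=(1+\vartheta)^{j+1}L+4$. Suppose that $y$ is within $4w_j$ of another circle of generation $j$, with center $x'$. Since $|x-x'|\ge\eta_j^{1/4}$, the cosine of the angle between $y-x$ and $x'-x$ is confined to an interval of length $O(L_j\eta_j^{1/4})$. So the probability that generation $j$ prevents $y$ from being $4$-clear is at most
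\[
CN_1\cdots N_j\,L_j^{1/2}\eta_j^{1/8},
\]
which tends to $0$ with $\eta_j$. For $|y|\ge R_k+1$ this can happen only for the finitely many $k$ with $R_k\le L_j$. We choose the $\eta_j$ so small that these probabilities, summed over all such $j$ and $k$, total at most $0.1$.

Now let $y$ be $4$-clear with $|y|\ge R_k+1$. All marked points of $\Gamma$ within $2w_k$ of $y$ are centers, and no other disc meets $B(y,w_k)$. Use the coordinate $\zeta=u+i\theta=\log((z-x)/\rho)$, rotated so that the marked points are $2\pi in/N$ with $N=N_{k+1}$. Let $y$ correspond to $i\theta_0$. Put $b=w_k/(4\rho)$, and consider the box $|u|,|\theta-\theta_0|\le b$, which lies in $B(y,w_k)$.

In the box minus the discs, the function $h=\frac2N\log|2\sinh(N\zeta/2)|$ is harmonic, and
\[
h=|u|+O\big(N^{-1}\log(\rho/\eta_{k+1})\big)=|u|+o(1)\qquad\text{as }\eta_{k+1}\to0 .
\]
So the harmonic function $2h/b+((\theta-\theta_0)^2-u^2)/b^2$ is at least $-o(1)$ there, and at least $1-o(1)$ on the boundary of the box. At the landing point it is at most $Cw_k+o(1)$. For $\eta_{k+1}$ small, Brownian motion therefore leaves the box before hitting a disc with probability at most $C'w_k$. We arrange that $\sum_kC'w_k\le0.1$.

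If it hits a disc first, this disc has generation $k+1$ and the same color, and its center has modulus at least $|y|-2w_k\ge(1-2^{-k-2})|y|$. Since $\prod_k(1-2^{-k-2})\ge1/2$, the event \eqref{lln} guarantees $|y|\ge R_k+1$ at every step until a first failure. So from a disc of generation $0$ the color never changes, with probability at least $0.7$. Hence $f(L)\ge0.7$ and $f(-L)\le0.3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{appl}]
For $d\ge3$ and $\vartheta<4$, apply Theorem \ref{sep} with $u=v=f$. For $d=2$ and $\vartheta\le1$, apply Hansen's theorem \cite{Ha01}. The radial example and Proposition \ref{plane} give counterexamples in all other cases.

In the corollary, the continuous function $r\mapsto\sigma_{x,r}f-f(x)$ has integral zero against a probability measure on the interval $(0,\vartheta|x|+M]$. It therefore vanishes somewhere in this interval, and Theorem \ref{main} applies. The radial example shows that $\vartheta=4$ is not allowed.
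\end{proof}

\section{Conclusion}

The two critical values in Theorem \ref{main} have different origins. In the plane, a set of centers can trap Brownian motion while its circles occupy almost no area. The Liouville property then fails as soon as the horizon lets the walk drift to infinity, which happens for every $\vartheta>1$. For $d\ge3$, Proposition \ref{L2} excludes such traps. The only remaining obstruction is a system of nested shells that jump over one another, and this requires $\vartheta\ge4$.

We have not studied lower order corrections at the critical slopes, such as planar horizons with $r(x)=|x|+o(|x|)$. It would also be interesting to know the critical growth for functions that are bounded on one side only, and for means over the boundaries of other convex bodies.

\end{document}
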